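# A short proof of normal approximation for descents and inversions of multiset permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conger and Viswanath proved normal approximations, with error $O(n^{-1/2})$, for the numbers of descents and inversions of a random permutation of a multiset. We give a short proof of their full theorem from first principles. Up to a shift, each statistic is distributed as a sum of one or more independent linear permutation statistics $\sum_i c(i,\tau_i)$, and such sums satisfy an exact Stein identity. The proof has explicit constants, holds for every $n$, and improves their dependence on the largest multiplicity.

## 1. Introduction

Let $\pi$ be a uniformly random permutation of the multiset $\{1^{n_1},\dots,m^{n_m}\}$. Put $n=\sum_a n_a$, and assume that $1\le n_a\le\alpha n$ for all $a$, where $\alpha<1$. Define
$$\operatorname{inv}(\pi)=\#\{i<j:\pi(i)>\pi(j)\},\qquad \operatorname{des}(\pi)=\#\{i<n:\pi(i)>\pi(i+1)\}.$$

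Let $Z$ be a standard normal variable with distribution function $\Phi$. We write $\|h\|$ for the supremum norm of $h$, $\|h'\|$ for its Lipschitz constant, and $[\,\cdot\,]$ for an indicator. Call a random variable $W$ with mean $\mu$ and variance $\sigma^2>0$ **$\delta$-normal** if
$$\sup_x\Bigl|P\Bigl(\frac{W-\mu}{\sigma}\le x\Bigr)-\Phi(x)\Bigr|\le4\delta \tag{1}$$
and, for every bounded Lipschitz function $h$,
$$\Bigl|E\,h\Bigl(\frac{W-\mu}{\sigma}\Bigr)-E\,h(Z)\Bigr|\le\bigl(7\|h\|+\|h'\|\bigr)\delta. \tag{2}$$

**Theorem.** *The statistics $\operatorname{inv}(\pi)$ and $\operatorname{des}(\pi)$ are $\delta$-normal with, respectively,*
$$\delta=\frac{24}{\sqrt{(1-\alpha)n}}\qquad\text{and}\qquad\delta=\frac{20}{(1-\alpha)\sqrt n}.$$

### The Conger–Viswanath theorem

Put $\beta=\max(1/2,\alpha)$ and $\kappa=\beta(1-\beta)$. Let $\lambda=\kappa$ for inversions and $\lambda=(1-\beta)^2(\beta^2+2\beta-1)$ for descents. Theorems 2.12 and 2.16 of [3] bound the left side of (1) by $C(\beta)/\sqrt n$. For $n>n_0(\beta)$, they bound the left side of (2) by
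$$\frac C{\sqrt n}\left(\frac{\|h\|}{\kappa(\lambda-C_1/n)}+\frac{\|h'\|}{(\lambda-C_2/n)^{3/2}}\right).$$
Since $0<\kappa,\lambda\le1-\alpha$, both denominators inside the parentheses lie in $(0,1-\alpha]$ for large $n$. Our theorem therefore gives all these assertions, with $C(\beta)=96/(1-\beta)$, $C=168$, and any $C_1,C_2\ge0$.

### Previous proofs

**Size biasing.** The proof in [3] quotes two normal approximation theorems, one for each kind of test function. It constructs a size-bias coupling and, for each statistic, estimates the variance of a conditional expectation. For inversions this is a sum over ten indices. The variance of $\operatorname{des}$ is bounded below by a Kuhn–Tucker analysis.

**Generating polynomials.** The shortest alternative I know assembles the following results.

- For descents, Simion [13] proved that the generating polynomial has only real zeros. Harper's method [7] and the Berry–Esseen theorem then give a Kolmogorov bound $O(1/\sigma)$. A lower bound for $\sigma$ is still needed.
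- For inversions, the generating polynomial is MacMahon's $q$-multinomial coefficient. Diaconis [4] and Canfield, Janson and Zeilberger [1] deduced asymptotic normality from it. The characteristic function estimates in [1], combined with Esseen's smoothing inequality, give a Kolmogorov bound $O(((1-\alpha)n)^{-1/2})$.

General Berry–Esseen bounds in terms of zeros appear in [8, 11]. Rednoß and Thäle [12] treat real zeros and zeros on the unit circle by a single Fourier argument. Thäle and Tuchel [16] prove finer limit theorems for inversions under stronger restrictions on the multiplicities.

### What is new

The contribution is the proof. The orders of our Kolmogorov bounds can also be obtained by combining the results above.

We reduce both statistics to linear permutation statistics. This makes an exact identity, (3) below, available in place of size biasing, so there is no variance of a conditional expectation to estimate. The same identity yields the variances. In particular, an argument about four letters replaces the Kuhn–Tucker analysis.

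One argument thus covers both statistics and both kinds of test function. It needs no generating polynomials, zeros, characteristic functions or smoothing inequalities. It quotes no limit theorem, not even the classical Berry–Esseen theorem.

The tools are classical, and each is proved below.

- Identity (3) defines the zero-bias transform of Goldstein and Reinert [6], to whom Lemma 3 is due.
- Lemma 1 uses Stein's equation [14] as in [2, Chapter 5].
- Lemma 2 contains Hoeffding's variance formula [9] and a version of Goldstein's coupling [5].
- The decomposition of inversions goes back to Terpstra [15]. It appears as a factorization in [1], which also contains the resulting variance bound.
- The equidistribution of descents and excedances is due to MacMahon [10].

## 2. Linear permutation statistics

A *test function* is an indefinite integral $f$ of a bounded Borel function, which we denote by $f'$. Let $W$ be a bounded random variable with mean $\mu$ and variance $\sigma^2>0$. We say that $W$ **has a companion within $B$** if there is a variable $W^*$, possibly on an enlarged probability space, such that $|W^*-W|\le B$ and
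$$E[(W-\mu)f(W)]=\sigma^2\,Ef'(W^*)\qquad\text{for every test function }f. \tag{3}$$

**Lemma 1.** *If $W$ has a companion within $B$, then $W$ is $(B/\sigma)$-normal.*

*Proof.* After an affine change of variable, $\mu=0$, $\sigma=1$ and $|W^*-W|\le\delta$, where $\delta$ is the original ratio $B/\sigma$. Given a bounded Borel function $h$, put $g=h-Eh(Z)$ and
$$f(x)=e^{x^2/2}\int_{-\infty}^xg(t)e^{-t^2/2}\,dt=-e^{x^2/2}\int_x^\infty g(t)e^{-t^2/2}\,dt.$$
Then $f$ is an indefinite integral of $f'(x):=xf(x)+g(x)$. The first formula for $x\le0$ and the second for $x\ge0$ give
$$|f(x)|\le\|g\|\int_0^\infty e^{-|x|s-s^2/2}\,ds\le\|g\|\min(1.3,\ 1/|x|).$$
Hence $\|f\|\le1.3\|g\|$ and $\|f'\|\le2\|g\|$. By (3),
$$Eg(W^*)=E[Wf(W)-W^*f(W^*)]=E\bigl[W\bigl(f(W)-f(W^*)\bigr)+(W-W^*)f(W^*)\bigr].$$
Since $E|W|\le1$, this yields
$$|Eh(W^*)-Eh(Z)|\le3.3\,\|g\|\,\delta.$$

If $h$ is Lipschitz, then $|h(W)-h(W^*)|\le\|h'\|\delta$. Together with $\|g\|\le2\|h\|$, this gives (2). If $h$ is the indicator of a half-line, then $\|g\|\le1$, and (1) follows from $\Phi'\le0.4$ and
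$$P(W^*\le x-\delta)\le P(W\le x)\le P(W^*\le x+\delta).\qquad\square$$

**Lemma 2.** *Let $\tau$ be a uniformly random permutation of $\{1,\dots,N\}$, where $N\ge2$. Let $S=S(\tau)=\sum_ic(i,\tau_i)$, where $0\le c(i,k)\le L$. Then*
$$\operatorname{Var}S=\frac1{4N^2(N-1)}\sum_{i,j,k,l}d_{ijkl}^2,\qquad d_{ijkl}=c(i,k)+c(j,l)-c(i,l)-c(j,k). \tag{4}$$
*If this variance is positive, then $S$ has a companion within $4L$.*

*Proof.* Let $\tau^{ij}$ be $\tau$ with the entries in positions $i$ and $j$ swapped, and put $S^{ij}=S(\tau^{ij})$. Then $S-S^{ij}=d_{i,j,\tau_i,\tau_j}$. Since $\mu=ES=\frac1N\sum_{i,k}c(i,k)$, summing gives
$$\sum_{i,j}(S-S^{ij})=2N(S-\mu).$$
The pairs $(S,S^{ij})$ and $(S^{ij},S)$ have the same law. So, with $U$ uniform on $[0,1]$ and independent of $\tau$,
$$\begin{aligned}
E[(S-\mu)f(S)]&=\frac1{4N}\sum_{i\ne j}E\bigl[(S-S^{ij})\bigl(f(S)-f(S^{ij})\bigr)\bigr]\\
&=\frac1{4N}\sum_{i\ne j}E\bigl[(S-S^{ij})^2f'\bigl(US+(1-U)S^{ij}\bigr)\bigr].
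\end{aligned}$$

Now condition on $(\tau_i,\tau_j)=(k,l)$, an event of probability $1/(N(N-1))$ for each $k\ne l$. To realize the conditional law, start from $\tau$, swap the value $k$ into position $i$, and then swap the value $l$ into position $j$. Either swap may be trivial. Call the result $\rho$.

The first step is an $N$-to-one map onto the permutations with $k$ in position $i$. The second is an $(N-1)$-to-one map from these onto those that also have $l$ in position $j$. Thus $\rho$ has the required conditional law. With $T_{ijkl}=US(\rho)+(1-U)S(\rho^{ij})$, we get
$$E[(S-\mu)f(S)]=\frac1{4N^2(N-1)}\sum_{i\ne j,\ k\ne l}d_{ijkl}^2\;Ef'(T_{ijkl}). \tag{5}$$
Taking $f(x)=x$ proves (4), because $d_{ijkl}=0$ when $i=j$ or $k=l$.

Both $\rho$ and $\rho^{ij}$ agree with $\tau$ outside the positions $i,j,\tau^{-1}(k),\tau^{-1}(l)$. Hence $|T_{ijkl}-S|\le4L$. Let $S^*=T_{ijkl}$, where the quadruple is chosen independently of $(\tau,U)$ with probability proportional to $d_{ijkl}^2$. Then (5) is (3). $\square$

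**Lemma 3.** *If finitely many independent variables $S_a$ each have a companion within $B$, then so does $W=\sum_aS_a$.*

*Proof.* Take the pairs $(S_a,S_a^*)$ to be independent. Applying (3) to each $S_a$, conditionally on the other summands, gives
$$E[(W-EW)f(W)]=\sum_a\operatorname{Var}(S_a)\,Ef'(W-S_a+S_a^*).$$
Let $W^*=W-S_a+S_a^*$, where $a$ is chosen independently with probability proportional to $\operatorname{Var}S_a$. $\square$

## 3. Proof of the theorem for inversions

Put $N_a=n_1+\dots+n_a$. For $2\le a\le m$, delete from $\pi$ all letters greater than $a$. Let $A_a\subseteq\{1,\dots,N_a\}$ be the set of positions of $a$ in the remaining word.

Every choice of $n_a$-element subsets $A_a$ comes from exactly one $\pi$, obtained by inserting the letters in increasing order. So the $A_a$ are independent and uniformly distributed. Counting inversions according to their larger letter gives
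$$\operatorname{inv}(\pi)=\sum_{a=2}^m\Bigl(S_a-\binom{n_a}2\Bigr),\qquad S_a=\sum_{i\in A_a}(N_a-i).$$

We may generate $A_a$ as $\{i:\tau_i\le n_a\}$, with $\tau$ a uniform permutation of $\{1,\dots,N_a\}$. Then $S_a$ has the form in Lemma 2, with $L=n$ and
$$c(i,k)=(N_a-i)[k\le n_a],\qquad d_{ijkl}=(j-i)\bigl([k\le n_a]-[l\le n_a]\bigr).$$
Since $\sum_{i,j=1}^N(j-i)^2=N^2(N^2-1)/6$, formula (4) gives
$$\operatorname{Var}S_a=\frac{n_aN_{a-1}(N_a+1)}{12}\ge\frac{n_aN_{a-1}N_a}{12}=\frac{N_a^3-N_{a-1}^3-n_a^3}{36}.$$
The sum over $a$ telescopes, so
$$\sigma^2=\operatorname{Var}\operatorname{inv}(\pi)\ge\frac{n^3-\sum_an_a^3}{36}\ge\frac{(1-\alpha)n^3}{36}.$$
By Lemmas 1–3, $\operatorname{inv}(\pi)$ is $(4n/\sigma)$-normal, and $4n/\sigma\le24/\sqrt{(1-\alpha)n}$. $\square$

## 4. Proof of the theorem for descents

List the letters as $w_1\le\dots\le w_n$, and regard equal letters as distinguishable copies. Then $\pi(i)=w_{\tau_i}$ for a uniform permutation $\tau$ of $\{1,\dots,n\}$. The number of *excedances*,
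$$\operatorname{exc}(\pi)=\#\{i:\pi(i)>w_i\},$$
has the form in Lemma 2, with $c(i,k)=[w_i<w_k]$ and $L=1$.

**Descents and excedances have the same law.** Let $v$ be an arrangement of $w_1,\dots,w_{k-1}$, and let $b$ be the number of letters strictly smaller than $w_k$. Each of the following rules extends $v$ in $k$ ways. As $v$ varies, each rule produces every arrangement of $w_1,\dots,w_k$ exactly once.

- Append $w_k$, or insert it just before some $v_i$. Appending leaves $\operatorname{des}$ unchanged. Inserting changes it by $[w_k>v_i]-[v_{i-1}>v_i]$, where $v_0=0$.
- Append $w_k$, or put it in the place of some $v_i$ and move $v_i$ to the end. Appending leaves $\operatorname{exc}$ unchanged. Replacing changes it by $[w_k>w_i]-[v_i>w_i]$.

No letter of $v$ exceeds $w_k$, so every change is $0$ or $1$. The $k$ changes sum to $b-\operatorname{des}(v)$ under the first rule and to $b-\operatorname{exc}(v)$ under the second. Under a uniformly random extension, each statistic therefore moves from $t$ to $t+1$ with probability $(b-t)/k$, and otherwise stays at $t$. Both start at $0$, so their laws agree.

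**The variance.** Draw four letters $x,x',y,y'$ independently and uniformly from the list $w_1,\dots,w_n$. By (4),
$$\sigma^2=\operatorname{Var}\operatorname{des}(\pi)=\frac{n^2}{4(n-1)}\,Ed^2,\qquad d=[x<y]+[x'<y']-[x<y']-[x'<y]. \tag{6}$$
The event that no three of the four letters are equal contains $\{x\ne x',\ y\ne y'\}$, so it has probability at least $(1-\alpha)^2$. On this event, let $p\le q\le r\le s$ be the four letters in sorted order.

- If $q<r$, the ordering $(x,x',y,y')=(q,s,r,p)$ gives $d=1$.
- Otherwise $p<q=r<s$, and the ordering $(x,x',y,y')=(p,r,q,s)$ gives $d=1$.

Exchanging $x$ with $x'$, or $y$ with $y'$, only changes the sign of $d$. So, given the sorted letters, at least $4$ of the $24$ equally likely orderings have $d^2=1$. Hence $Ed^2\ge(1-\alpha)^2/6$, and
$$\sigma^2\ge\frac{(1-\alpha)^2n}{24}.$$
By Lemmas 1 and 2, $\operatorname{des}(\pi)$ is $(4/\sigma)$-normal, and $4/\sigma\le20/((1-\alpha)\sqrt n)$. This completes the proof of the theorem. $\square$

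**Remark (sharpness for descents).** Take $\alpha=\max_an_a/n$. In (6) we have $|d|\le1$, and $d=0$ unless $x\ne x'$ and $y\ne y'$. Since $P(x\ne x')\le2(1-\alpha)$, it follows that $\sigma^2\le2(1-\alpha)^2n$.

By Chebyshev's inequality, an integer-valued variable has an atom of mass at least $3/(16\sigma+4)$, and the left side of (1) is at least half that mass. Thus, for every multiset with at least two distinct letters, the left side of (1) for descents is within absolute constant factors of
$$\min\Bigl\{1,\ \frac1{(1-\alpha)\sqrt n}\Bigr\}.$$
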